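\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Dkonv}{\stackrel{\mathcal{D}}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{On the likelihood ratio test in non-parametric mixture models:\\
a short proof of the convergence--divergence dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

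\begin{abstract}
We consider the non-parametric likelihood ratio statistic for a fixed null in Gaussian location and Poisson mixtures with a bounded parameter space. Zhang and Volgushev proved that it has a limit distribution when the null mixing distribution has finite support, and that it tends to infinity in all other cases. We give a short proof of this theorem, with the same limit and in any dimension. An interpolation argument shows that the scores are uniformly bounded linear functionals of one Hilbert space valued random variable. The central limit theorem and a two-sided bound on the logarithm do the rest. The proof needs no orthogonal expansions, no theory of Donsker classes and no preliminary rate of convergence.
\end{abstract}

\section{Introduction}

Mixture models are a standard example of the failure of $\chi^2$ asymptotics for the likelihood ratio test (LRT); see \citet{lindsay1995}. When the alternative allows an arbitrary mixing distribution, even the tightness of the statistic is a delicate question.

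To fix the setting, take densities $p_\theta$ with respect to a measure $\mu$, indexed by a Borel set $\Theta\subseteq\bR^d$. Let $\cG$ consist of all probability measures on $\Theta$, and put $f_g\coloneqq\int p_\theta\,\dif g(\theta)$. Given $g_0\in\cG$ and independent observations $X_1,\dots,X_n$ with density $f_{g_0}$, the statistic of interest is
\[
L_n=L_n(\cG,g_0)\coloneqq\sup_{g\in\cG}\sum_{i=1}^n\log\frac{f_g(X_i)}{f_{g_0}(X_i)}.
\]

\citet{hartigan1985} found that $L_n$ diverges for Gaussian location mixtures when $\Theta=\bR$ and $g_0$ is a point mass. \citet{gassiat2002} and \citet{liu2003} derived limit distributions in general models whose normalized scores form a Donsker class. \citet{azais2009} checked this condition for Gaussian and Poisson mixtures with bounded $\Theta$ and a point mass null. For these two models, the case of an arbitrary null was settled by \citet{zhang2025}: $L_n$ converges in distribution if $g_0$ has finite support, and it diverges otherwise.

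Their proof of convergence expands the scores in Hermite or Poisson--Charlier polynomials. It bounds moment differences of all orders by induction, compares them with the chi-square divergence from both sides, and deduces the Donsker property from a reweighted orthogonal series. A general theorem then converts this property into an expansion of $L_n$. That theorem rests on a rate of convergence for the maximizers, a uniform Taylor expansion and asymptotic equicontinuity. Divergence is obtained by applying it again to a sequence of polynomial submodels. The later treatment in \citet{zhang2026} is built on the same expansion and moment comparison, and we know of no other proof.

The purpose of this note is to show that most of these steps can be dropped. One inequality for twice differentiable test functions takes the place of the expansions and the moment estimates. An explicit finite-sample bound on $L_n$ takes the place of the rate and the uniform Taylor expansion. Finally, the lower bound that identifies the limit for finitely supported $g_0$ also gives divergence for all other $g_0$. Apart from basic analysis and probability, we use only the Sobolev embedding and the central limit theorem in Hilbert space.

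\section{Main results}\label{sec:main}

We abbreviate $f_0\coloneqq f_{g_0}$ and $\cF\coloneqq\{f_g:g\in\cG\}$. Let $P$ be the law of $X_1$, let $P_n$ be the empirical measure, and write $Pv\coloneqq\int v\,\dif P$ and $\bG_n\coloneqq\sqrt n(P_n-P)$. We put $u_\pm\coloneqq\max\{\pm u,0\}$, and we call $g_0$ \emph{finitely discrete} if its support is finite. The trivial case in which $\Theta$ is a single point, so that $L_n=0$, is excluded. The models are as follows.

\begin{itemize}
\item[(GP)] The set $\Theta\subseteq\bR^b\times(0,\infty)^{d-b}$ is bounded, where $0\le b\le d$. Under $p_\theta$, the observation has mean $\theta$ and $d$ independent coordinates. The first $b$ are Gaussian with variance one and the others are Poisson.
\end{itemize}

For $d=1$, these are the Gaussian location mixture ($b=1$) and the Poisson mixture ($b=0$). Define the scores and the \emph{score set} by
\begin{equation}\label{eq:S}
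\chi_g\coloneqq\Big\|\frac{f_g}{f_0}-1\Big\|_{L_2(P)},\qquad
s_g\coloneqq\frac{f_g/f_0-1}{\chi_g},\qquad
\cS\coloneqq\{s_g:g\in\cG,\ g\ne g_0\}.
\end{equation}
We will see that $0<\chi_g<\infty$ for all $g\ne g_0$ when (GP) holds and $g_0$ is finitely discrete. Since $f_0>0$, each $s\in\cS$ then satisfies $Ps=0$ and $Ps^2=1$.

\begin{theorem}[\citealp{zhang2025}]\label{thm:main}
Let {\rm(GP)} hold.
\begin{enumerate}
\item If $g_0$ is finitely discrete, then
\[
L_n\Dkonv\frac12\sup_{s\in\cS}[(\bG(s))_+]^2<\infty,
\]
where $\bG$ is a separable centered Gaussian process with $\bE[\bG(s_1)\bG(s_2)]=P(s_1s_2)$.
\item For every other $g_0$, $L_n\to\infty$ in probability.
\end{enumerate}
\end{theorem}

The case $d=1$ is the main theorem of \citet{zhang2025}. We include their multivariate extension because it takes no extra argument.

\begin{remark}
\citet{zhang2025} write the elements of $\cS$ as series, but the set is the same. Indeed, $\theta\mapsto p_\theta(x)$ is entire, so its Taylor series at a point $\theta_0$ converges uniformly on $\Theta$. For $d=1$, integrating it against $g-g_0$ gives their formula
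\[
s_g=\frac{p_{\theta_0}}{f_0}\sum_{k\ge1}\frac{\int(\theta-\theta_0)^k\,\dif(g-g_0)}{k!\,\chi_g}\,q_k,
\qquad q_k\coloneqq\frac{\partial_\theta^kp_\theta|_{\theta=\theta_0}}{p_{\theta_0}}.
\]
For $d>1$ the same holds with multi-indices. The series plays no role below.
\end{remark}

The key to convergence is the following inequality. Fix a closed ball $D\supseteq\Theta$, and let $\|\psi\|_{C^2}$ be the largest absolute value on $D$ of $\psi$ and its partial derivatives of order at most two. Throughout, $C$ is a finite constant that depends only on the model, $D$ and $g_0$, and may change between occurrences.

\begin{lemma}\label{lem:test}
Let {\rm(GP)} hold and let $g_0$ be finitely discrete. Then, for all $g\in\cG$ and $\psi\in C^2(D)$,
\[
\Big|\int\psi\,\dif(g-g_0)\Big|\le C\,\|\psi\|_{C^2}\,\chi_g.
\]
\end{lemma}

The reason is that, after subtracting a polynomial of fixed degree, $\psi$ is dominated by a multiple of $W(\theta)=\prod_j|\theta-\theta_j|^2$, where the $\theta_j$ are the atoms of $g_0$. So only finitely many polynomials have to be tested. Interpolation of this kind is classical in Gaussian quadrature and is applied to mixtures by \citet{wu2020}. The polynomial $W$ also drives the moment induction of \citet{zhang2025}, and our treatment of polynomial $\psi$ is their Cauchy--Schwarz argument. For location mixtures, a closely related inequality is the local geometry theorem of \citet{gassiat2014}, which is proved by Fourier methods.

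\subsection{Divergence of the likelihood ratio test}

The second part of Theorem~\ref{thm:main} holds for any identifiable mixture model.

\begin{theorem}\label{thm:div}
Let the family $\{p_\theta:\theta\in\Theta\}$ be arbitrary. If $g_0$ is not finitely discrete and $\chi_g=0$ only for $g=g_0$, then $L_n\to\infty$ in probability.
\end{theorem}

For bounded $\Theta$ this is due to \citet{zhang2025}, and we keep their idea of perturbing $g_0$ multiplicatively. However, it is unnecessary to find the limit of the LRT in any submodel. The perturbations supply infinitely many orthonormal directions, so $L_n+1/2$ asymptotically dominates the maximum of any number of independent standard Gaussian variables. This last step is in the spirit of \citet{hartigan1985}.

\subsection{Convergence of the LRT in Gaussian and Poisson mixtures}

Our upper bound on $L_n$ depends on the sample through three quantities,
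\[
M_n\coloneqq\sup_{s\in\cS}(\bG_n(s))_+,\qquad
V_n\coloneqq\inf_{s\in\cS}P_ns^2,\qquad
B_n\coloneqq\sup_{s\in\cS}\max_{i\le n}\frac{|s(X_i)|}{\sqrt n}.
\]

\begin{proposition}\label{pro:clt}
Let {\rm(GP)} hold and let $g_0$ be finitely discrete. Then $\chi_g<\infty$ for all $g\in\cG$, the three quantities above are finite, $V_n\to1$ and $B_n\to0$ in probability, and
\[
M_n\Dkonv M\coloneqq\sup_{s\in\cS}(\bG(s))_+<\infty.
\]
Here $\bG$ is as in Theorem~\ref{thm:main}, and the supremum may be restricted to a fixed countable set $\cS_0\subseteq\cS$.
\end{proposition}

To prove this, we regard $\theta\mapsto p_\theta(x)/f_0(x)$ as a vector $\xi(x)$ in a Sobolev space. By Lemma~\ref{lem:test}, every score has the form $\langle a,\xi(\cdot)\rangle$ with $\|a\|\le C$. Statements that are uniform over $\cS$ thus become statements about the single random vector $\xi(X_1)$.

\subsection{General bounds for the likelihood ratio test}

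The last ingredient does not depend on the form of $p_\theta$. Call $v\in L_2(P)$ a \emph{direction} if $Pv=0$ and $(1+\eps v)f_0\in\cF$ for some $\eps>0$.

\begin{lemma}\label{lem:bounds}
\leavevmode
\begin{itemize}
\item[\rm(a)] Let $v_1,\dots,v_K$ be directions, and let $(Y_1,\dots,Y_K)$ be centered Gaussian with $\bE[Y_jY_k]=P(v_jv_k)$. Then, for all $y\in\bR$,
\[
\liminf_{n\to\infty}\bP(L_n>y)\ge\bP\Big(\max_{k\le K}\big\{Y_k-\tfrac12Pv_k^2\big\}>y\Big).
\]
\item[\rm(b)] Suppose that $f_0>0$ and that $0<\chi_g<\infty$ for $g\ne g_0$. Whenever $M_n$ and $B_n$ are finite and $V_n>2B_nM_n$,
\[
2L_n\le\frac{M_n^2}{V_n-2B_nM_n}.
\]
\end{itemize}
\end{lemma}

Part (a) is local asymptotic normality along line segments, which is also how \citet{zhang2025} obtain their lower bound. Part (b) is a relative of the inequalities of \citet{gassiat2002}. Its denominator involves $s^2$ where hers involve $s_-^2$, and therefore it yields the exact constant at once. The way the maximum $B_n$ is absorbed is borrowed from the analysis of empirical likelihood in \citet{owen1990}.

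\section{Conclusions and discussion}

The dichotomy comes down to the positivity of the mixing distribution. If $g_0$ has infinite support, it can be perturbed in an infinite-dimensional linear space of directions, and the LRT diverges. If $g_0$ has finite support, then $g-g_0$ is a positive measure away from finitely many points. Its action on smooth functions is then controlled by finitely many polynomials, and the LRT converges.

The Gaussian and Poisson families enter through two properties only: polynomials in $\theta$ have square integrable unbiased estimators, and $\theta\mapsto p_\theta(X_1)/f_0(X_1)$ has a Sobolev norm with finite fourth moment. Like the original proof, ours gives no rate of divergence.

\section{Supplement}

\subsection{Proofs of main results}

We begin with an observation that holds under (GP) for every $g_0$. The $k$th moment of a $N(t,1)$ or Poisson$(t)$ variable is a monic polynomial of degree $k$ in $t$. By triangularity and the independence of the coordinates, every polynomial $\pi$ on $\bR^d$ can therefore be written as $\pi(\theta)=\int Tp_\theta\,\dif\mu$ for some polynomial $T$. As $\Theta$ is bounded, all mixtures have finite moments of every order. The Cauchy--Schwarz inequality gives
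\begin{equation}\label{eq:poly}
\Big|\int\pi\,\dif(g-g_0)\Big|=\Big|P\Big[T\Big(\frac{f_g}{f_0}-1\Big)\Big]\Big|\le\|T\|_{L_2(P)}\,\chi_g.
\end{equation}
In particular, if $\chi_g=0$, then $g$ and $g_0$ have the same moments, and so $g=g_0$ by the Weierstrass approximation theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 2 follows from this observation and Theorem~\ref{thm:div}. For part 1, fix $y\in\bR$. By Proposition~\ref{pro:clt}, the bound in Lemma~\ref{lem:bounds}(b) applies with probability tending to one, and its right-hand side converges in distribution to $M^2$. Hence\footnote{Under (GP), $L_n$ is measurable: by continuity in $\theta$, its supremum can be restricted to finitely discrete $g$ with rational weights on a countable dense subset of $\Theta$. For an arbitrary family, our lower bounds on $\bP(L_n>y)$ hold for inner probability.}
\[
\limsup_{n\to\infty}\bP(L_n\ge y)\le\bP(M^2/2\ge y).
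\]
Conversely, the functions $ts$ with rational $t>0$ and $s\in\cS_0$ form a countable family of directions, and the supremum of $t\,\bG(s)-t^2/2$ over this family equals $M^2/2$. Applying Lemma~\ref{lem:bounds}(a) to finite subfamilies that increase to the whole family, we get
\[
\liminf_{n\to\infty}\bP(L_n>y)\ge\bP(M^2/2>y).
\]
The two displays show that $L_n\Dkonv M^2/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
We may assume $\|\psi\|_{C^2}=1$. Let $\theta_1,\dots,\theta_J$ be the atoms of $g_0$, and set
\[
W(\theta)\coloneqq\prod_{i=1}^J|\theta-\theta_i|^2,\qquad
W_j(\theta)\coloneqq\prod_{i\ne j}|\theta-\theta_i|^2,\qquad
\pi\coloneqq\sum_{j=1}^JA_jW_j,
\]
where $A_j$ is the first-order Taylor polynomial of $\psi/W_j$ at $\theta_j$. The polynomial $\pi$ has degree less than $2J$, and its coefficients are bounded by $C$. Since $W_j$ and its gradient vanish at $\theta_i$ for $i\ne j$, the functions $\pi$ and $\psi$ have the same value and gradient at every atom. Taylor's theorem yields
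\[
|\psi(\theta)-\pi(\theta)|\le C\min_j|\theta-\theta_j|^2\le CW(\theta),\qquad\theta\in D.
\]
The second inequality holds because the distance from $\theta$ to any atom other than a nearest one is at least half the smallest distance between atoms. Both $\psi-\pi$ and $W$ vanish on the support of $g_0$, and $g$ is a positive measure. Thus
\[
\Big|\int(\psi-\pi)\,\dif(g-g_0)\Big|\le C\int W\,\dif g=C\int W\,\dif(g-g_0).
\]
It remains to apply \eqref{eq:poly} to $W$ and to each of the finitely many monomials of degree less than $2J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:div}}

Consider the bounded measurable functions $h$ on $\Theta$ with $\int h\,\dif g_0=0$, modulo $g_0$-null functions. They form an infinite-dimensional linear space, because there are arbitrarily many disjoint sets of positive $g_0$-measure. For such $h$, let
\[
v_h(x)\coloneqq\frac{\int h(\theta)p_\theta(x)\,\dif g_0(\theta)}{f_0(x)},
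\]
with $v_h\coloneqq0$ where $f_0=0$. This function is bounded and $Pv_h=0$. For small $\eps>0$, the measure $\dif g=(1+\eps h)\,\dif g_0$ lies in $\cG$ and $f_g=(1+\eps v_h)f_0$, so $v_h$ is a direction. If $v_h=0$ in $L_2(P)$, then $\chi_g=0$, hence $g=g_0$ and $h=0$.

The $v_h$ therefore form an infinite-dimensional linear subspace of $L_2(P)$, and for any $K$ we can choose $K$ orthonormal directions in it. With $\Phi$ the standard normal distribution function, Lemma~\ref{lem:bounds}(a) gives
\[
\liminf_{n\to\infty}\bP(L_n>y)\ge1-\Phi(y+\tfrac12)^K,\qquad y\in\bR.
\]
Let $K\to\infty$. \qed

\subsection{Proof of Proposition~\ref{pro:clt}}

Fix an integer $m>2+d/2$; for $d=1$, take $m=3$. Let $H$ be the Sobolev space of functions on the interior of $D$ whose weak derivatives of order at most $m$ are square integrable. It is a separable Hilbert space, and we write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for its inner product and norm. We use two textbook facts.
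\begin{itemize}
\item \emph{Sobolev embedding} \citep[Theorem 4.12]{adams2003}: $H\subseteq C^2(D)$ and $\|\psi\|_{C^2}\le C\|\psi\|$.
\item \emph{Central limit theorem} \citep[Theorem 10.5]{ledoux1991}: if $\eta_1,\eta_2,\dots$ are i.i.d.\ centered random elements of $H$ with $\bE\|\eta_1\|^2<\infty$, then $n^{-1/2}\sum_{i\le n}\eta_i$ converges in distribution in $H$ to a centered Gaussian element with the covariance of $\eta_1$.
\end{itemize}

Let $\xi(x)\in H$ be the function $\theta\mapsto p_\theta(x)/f_0(x)$, where $p_\theta(x)$ is extended to all $\theta$ by its formula. If $\theta_1$ is an atom of $g_0$, then $f_0\ge g_0(\{\theta_1\})\,p_{\theta_1}$. The ratio $p_\theta(x)/p_{\theta_1}(x)$ is a product of factors
\[
e^{(t-t_1)y-(t^2-t_1^2)/2}\qquad\text{or}\qquad(t/t_1)^y\,e^{t_1-t},
\]
where $t,t_1,y$ are corresponding coordinates of $\theta,\theta_1,x$. Each factor is entire in $t$, and its modulus is at most $e^{C(1+|y|)}$ for complex $t$ in a fixed bounded set. Cauchy's estimates for the derivatives give $\|\xi(x)\|\le e^{C(1+|x|)}$. Gaussian and Poisson laws have all exponential moments, so
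\[
P\|\xi\|^4<\infty.
\]
Since $f_g/f_0\le C\|\xi\|$, this also shows that $\chi_g<\infty$.

For each $s\in\cS$, choose $g$ with $s=s_g$. By Lemma~\ref{lem:test} and the embedding, $\psi\mapsto\chi_g^{-1}\int\psi\,\dif(g-g_0)$ is a linear functional on $H$ of norm at most $C$. Let $a_s\in H$ represent it. Taking $\psi=\xi(x)$, we obtain
\begin{equation}\label{eq:rep}
s(x)=\langle a_s,\xi(x)\rangle,\qquad\|a_s\|\le C.
\end{equation}
In particular, $M_n$, $V_n$ and $B_n$ are finite.

By the central limit theorem, $Z_n\coloneqq\sqrt n(P_n-P)\xi$ converges in distribution to a centered Gaussian element $Z$ of $H$. We have $\bG_n(s)=\langle a_s,Z_n\rangle$, and the process $\bG(s)\coloneqq\langle a_s,Z\rangle$ has covariance $P(s_1s_2)$. Choose a countable set $\cS_0\subseteq\cS$ such that $\{a_s:s\in\cS_0\}$ is dense in $\{a_s:s\in\cS\}$. Then $\bG$ is separable with separating set $\cS_0$, and $M$, $M_n$, $V_n$, $B_n$ are unchanged when $\cS$ is replaced by $\cS_0$. The map $z\mapsto\sup_s\langle a_s,z\rangle_+$ is Lipschitz on $H$, and therefore $M_n\Dkonv M\le C\|Z\|$.

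Finally, \eqref{eq:rep} gives $s^2=\langle a_s\otimes a_s,\xi\otimes\xi\rangle$ in the Hilbert space $H\otimes H$, where $\|\xi\otimes\xi\|=\|\xi\|^2$. As $Ps^2=1$,
\[
\bE(V_n-1)^2\le C\,\bE\|(P_n-P)(\xi\otimes\xi)\|^2\le\frac Cn\,P\|\xi\|^4,
\]
and similarly
\[
\bE B_n^4\le\frac C{n^2}\sum_{i=1}^n\bE\|\xi(X_i)\|^4=\frac Cn\,P\|\xi\|^4.
\]
Both bounds tend to zero. \qed

\subsection{Proof of Lemma~\ref{lem:bounds}}

For $u>-1$, the identity $u-\log(1+u)=u^2\int_0^1w(1+wu)^{-1}\,\dif w$ gives
\begin{equation}\label{eq:log}
\frac{u^2}{2(1+u_+)}\le u-\log(1+u)\le\frac{u^2}{2(1-u_-)}.
\end{equation}

(a) Let $v$ be a direction, with $(1+\eps v)f_0\in\cF$. Then $v\ge-1/\eps$ almost surely under $P$. Once $\delta_n\coloneqq1/(\eps\sqrt n)<1$, convexity of $\cF$ gives $(1+v/\sqrt n)f_0\in\cF$. By the second inequality in \eqref{eq:log},
\[
L_n\ge\sum_{i=1}^n\log\Big(1+\frac{v(X_i)}{\sqrt n}\Big)\ge\bG_n(v)-\frac{P_nv^2}{2(1-\delta_n)}.
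\]
By the central limit theorem in $\bR^K$ and the law of large numbers, the maximum of the right-hand side over $v\in\{v_1,\dots,v_K\}$ converges in distribution to $\max_k\{Y_k-\frac12Pv_k^2\}$. The portmanteau theorem proves the claim.

(b) It suffices to bound $\Lambda\coloneqq\sum_i\log(f_g/f_0)(X_i)$ for those $g$ with $\Lambda>0$. Put $t\coloneqq\sqrt n\,\chi_g$ and $u_i\coloneqq t\,s_g(X_i)/\sqrt n$, so that $\Lambda=\sum_i\log(1+u_i)$. Since $Ps_g=0$,
\[
-1<u_i\le tB_n,\qquad\sum_iu_i\le tM_n,\qquad\sum_iu_i^2\ge t^2V_n.
\]
Summing the first inequality in \eqref{eq:log} over $i$ and then using $\Lambda>0$, we find
\[
t^2V_n\le2(1+tB_n)(tM_n-\Lambda)\le2tM_n+2t^2B_nM_n-2\Lambda.
\]
Rearranging and maximizing over $t$ gives
\[
2\Lambda\le2tM_n-t^2(V_n-2B_nM_n)\le\frac{M_n^2}{V_n-2B_nM_n},
\]
as required. \qed

\end{document}
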